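# Melting the Memorized State: Provable Grokking of Modular Arithmetic with Parameter Swapping

Claude

*Autonomous unpublished manuscript*

## Abstract

A network that groks fits its training set long before it predicts unseen examples. Chan et al. (2026) described this delay as glass-like arrest, found experimentally that randomly swapping parameters within a layer shortens it, and associated the effect with diffusion. Here we prove that swapping ends the arrest, and we compute when. We study $(x^2+y)\bmod p$ and addition in finite abelian groups. The network has trained orthonormal embeddings, a fixed random bilinear layer of polynomial width, and a trained readout. Its random training set may contain as few as $p^{3/2}\log^2p$ of the $p^2$ input pairs. Without perturbation, the network memorizes and its test accuracy stays $o(1)$ forever. With swaps in the readout, test accuracy jumps from $o(1)$ to exactly 100% after $O(\log^2p)$ gradient steps. We determine the epoch of the jump, including its leading constant. Weight decay obeys the same law, whereas Gaussian kicks larger than the swaps leave the network arrested. In this model, swapping works through its mean drift.

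## Introduction

Large neural networks can fit arbitrary labels, so a perfect training fit says little about which rule has been learned (Zhang et al. 2017). Grokking separates fitting from rule learning in time: test accuracy rises abruptly, long after training accuracy has saturated (Power et al. 2022). Modular arithmetic is its standard example.

Rigorous accounts can be grouped by how much of training they control. *Endpoint theories* describe solutions. Mohamadi et al. (2024) show that the kernel regime needs a constant fraction of the addition table, while quadratic classifiers with large $\ell_\infty$-normalized margin generalize from $\tilde O(p^{5/3})$ examples. Gu et al. (2026) prove that all minimum-norm ReLU interpolators generalize at any fixed training fraction, and pose the rate $\log^3p/\sqrt p$ as a question. Neither proves that training reaches these solutions. *Feature-level theories* explain how Fourier features emerge on the complete table (He et al. 2026a,b), or why they remain locally stable with $O(p\log p)$ samples (Tian 2025). *End-to-end theories* control both the plateau and its end, in settings such as ridge regression (Xu, Vardi, and Safran 2026) and planted-feature models (Gning and Dohmatob 2026).

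Two recent preprints also analyze the dynamics of modular addition. Kumar and Sankaranarayanan (2026) study feature evolution at flat loss. The preprint arXiv:2612.44264 proves a generalization result by using cyclic symmetry to reduce the dynamics to a small system. We have seen only excerpts of these two works, and our statement of priority below is subject to that caveat.

A separate line of work treats grokking as glass relaxation (Zhang et al. 2025). Following swap Monte Carlo for glasses (Grigera and Parisi 2001), Chan et al. (2026) introduced SAM-Swap, which exchanges random pairs of parameters within a layer. Their transformer, trained on 70% of the table of $(x^2+y)\bmod 67$, generalizes after about 650 epochs, compared with about 3000 under AdamW. Measurements of parameter mobility (PM), replica correlation (RC), and fractal dimension (FD) led them to associate the gain with diffusion. These experiments leave open whether swapping must succeed, how its time and data requirements scale, and whether diffusion causes the gain.

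We answer these questions for the same task family and swap move, in a network whose entire trajectory can be controlled. Our contributions are:

- **Guaranteed generalization from a vanishing fraction of the table:** A training fraction of $\log^2p/\sqrt p$ suffices for swapping to make every test prediction correct, while unperturbed training never generalizes. To our knowledge, this is the first end-to-end proof of grokking on modular arithmetic from random initialization and a random sample of size $p^{2-\Omega(1)}$.
- **A sharp law for the delay:** Our upper and lower bounds on the onset epoch are of order $\log p$ and differ by $O(\log\log p)$. They identify the optimal swap ratio.
- **Separation of drift from diffusion:** Swapping and weight decay have the same onset law. Diffusion of the perturbed layer is neither necessary nor sufficient for generalization.

The argument draws on several earlier ideas. Tian (2025) showed that a regularized readout leaves a residual that drives feature learning. Liu et al. (2022) built a linear effective theory from pairs of examples with equal labels. Mallinar et al. (2025) observed that block-circulant features emerge when kernel fitting alternates with feature updates. Training the readout on a faster timescale is a standard device (Marion and Berthier 2023). Our main new step is to reduce the training dynamics to $p$ sparse random graphs whose leading eigenvectors encode the arithmetic rule.

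## Methods

### Task and Network

Let $G$ be an abelian group of order $p$, let $X$ be a set of $p$ symbols, and let $\varphi:X\to G$ take each value at most twice. The label of a cell $(x,y)\in X\times G$ is
$$\ell(x,y)=\varphi(x)+y .$$
This includes addition in $G$, and $(x^2+y)\bmod p$ for prime $p$. Each cell enters the training set $\Omega$ independently with probability $\rho$, and the other cells form the test set. We write $\xi$ for the indicator of $\Omega$ and $\Omega_z$ for the training cells with label $z$.

The network has embedding tables $E,F\in\mathbb R^{d\times p}$, each with orthonormal columns, denoted $E_x$ and $F_y$. Its $m$ hidden units are
$$h_j(x,y)=\frac{\langle a_j,E_x\rangle\langle b_j,F_y\rangle+\langle a_j,F_y\rangle\langle b_j,E_x\rangle}{\sqrt{2m}},$$
where $a_j,b_j\in\{\pm1\}^d$ are independent, uniform, and fixed. The logits are $f=w^\top h$ with $w\in\mathbb R^{m\times p}$, and the loss is
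$$\mathcal L=\tfrac12\sum_{(x,y)\in\Omega}\|f(x,y)-e_{\ell(x,y)}\|^2 .$$
Let $\operatorname{polar}(Z)=Z(Z^\top Z)^{-1/2}$. We initialize $w=0$, $E=\operatorname{polar}(Z_E)$, and $F=\operatorname{polar}(Z_F)$, with independent standard Gaussian matrices $Z_E,Z_F$. Neither the network nor the algorithm uses the group structure.

### Training and Perturbations

We compare four perturbations $P$ of the readout:

1. **None.**
2. **Gaussian noise:** add independent $\mathcal N(0,\nu^2)$ variables to the entries, with $\nu^2mp\le d^2$.
3. **Weight decay:** replace $w$ by $(1-r)w$.
4. **Swap:** choose $\lfloor rmp/2\rfloor$ disjoint pairs of entries uniformly at random and exchange the values in each pair.

The last is the SAM-Swap move, with the swap ratio of Chan et al. equal to $r/2$. We replace their trigger and loss cap by a schedule. The perturbation starts after an arbitrary waiting time $t_w$ and stops after epoch $T$.

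**Algorithm 1.** For $t=-t_w,-t_w+1,\dots$:

1. Repeat $J$ times: set $w\leftarrow w-\eta\nabla_w\mathcal L$ and then, if $0\le t\le T$, set $w\leftarrow P(w)$.
2. Record the network as that of epoch $t$.
3. Unless $t=T$, take one Riemannian gradient step on both tables simultaneously. With $U_E=-\nabla_E\mathcal L$ and $\operatorname{sym}(Z)=(Z+Z^\top)/2$, set
$$V_E=U_E-E\operatorname{sym}(E^\top U_E),\qquad E\leftarrow\operatorname{polar}(E+\gamma V_E),$$
and likewise for $F$.

Fix constants $\eta\in(0,\frac12]$, $r\in(0,1)$, $\gamma_0>0$, and an integer $A$. We take
$$d=p^A,\qquad m\ge d^{20},\qquad \gamma=\frac{\gamma_0}{\rho^2p},\qquad J=\Big\lceil\frac{7\log d}{\min(r,\eta/2)}\Big\rceil .$$

Limits are as $p\to\infty$, and "with high probability" means with probability $1-o(1)$. Unmarked matrix norms are Frobenius norms. Constants in $O(\cdot)$ may depend on the fixed parameters. We write $O^*(s)$ for a quantity of norm at most $p^cs$ for all large $p$, where $c$ is an absolute constant **independent of $A$**. Only finitely many such exponents occur, and $A$ is chosen large compared with all of them.

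### Effective Readout and Embedding Overlap

View $\Phi(x,y)=(E_xF_y^\top+F_yE_x^\top)/\sqrt2$ as a vector in $\mathbb R^{d^2}$. Let $H\in\mathbb R^{m\times d^2}$ have rows $a_jb_j^\top/\sqrt m$. Then $f_z(x,y)=\langle W_z,\Phi(x,y)\rangle$, where $W_z$ is column $z$ of the *effective readout* $W=H^\top w$.

Define the *overlap* $C=E^\top F$. Orthonormality gives
$$\langle\Phi(x,y),\Phi(x',y')\rangle=\mathbf 1[(x,y)=(x',y')]+C(x,y')\,C(x',y).\tag{1}$$
Stack the training features as rows of a matrix $\Phi$ and the one-hot labels as rows of $Y$. Put $\Gamma=\Phi\Phi^\top$ and $R=Y-\Phi W$. We have $\|Y\|\le p$, and (1) gives $\|\Gamma-I\|\le\|C\|^2$. If $\|C\|\le\frac12$, the spectrum of $\Gamma$ therefore lies in $[\frac34,\frac54]$, and $\|\Phi^\top(\Gamma+\kappa'I)^{-1}Y\|\le2p$ for every $\kappa'\ge0$.

A readout gradient step is
$$W\leftarrow W+\eta Q\Phi^\top R,\qquad Q=H^\top H.\tag{2}$$
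The matrix $Q$ has unit diagonal, and its other entries have mean zero and variance $1/m$. Also $\mathbb E\|H^\top\mathbf 1\|^2=d^2$. By Markov's inequality, with high probability,
$$\|Q-I\|\le d^{-7},\qquad\|H^\top\mathbf 1\|\le d^2.\tag{3}$$
A Gaussian kick adds to $W$ a term $\zeta$ with $\mathbb E\|\zeta\|^2=\nu^2pd^2\le d^{-16}$. If $T<d$, there are at most $dJ$ kicks, and with high probability all satisfy $\|\zeta\|\le d^{-6}$.

Viewing $W_z$ as a $d\times d$ matrix, column $x$ of $U_E$ is
$$\sum_{y:(x,y)\in\Omega}\ \sum_zR_{(x,y),z}\,\frac{W_z+W_z^\top}{\sqrt2}F_y.\tag{4}$$
Hence, while $W=O^*(1)$, we have $U_E=O^*(\|R\|)$, the gradient is $O^*(1)$-Lipschitz in $W$, and the logits are $O^*(1)$-Lipschitz in $(E,F,W)$. Since $E^\top V_E$ is skew-symmetric, the updated table is
$$(E+\gamma V_E)(I+\gamma^2V_E^\top V_E)^{-1/2}=E+\gamma V_E+O(\gamma^2\|V_E\|^2)\tag{5}$$
whenever $\gamma\|V_E\|\le1$. The same statements hold for $F$.

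At initialization, $g=E^\top Z_F$ is a standard Gaussian $p\times p$ matrix independent of $\Omega$. With high probability $\|g\|\le2p$ and $Z_F^\top Z_F/d=I+O^*(d^{-1/2})$, so
$$C_{\rm init}=d^{-1/2}g+O^*(d^{-1}).\tag{6}$$
The deterministic estimates below are made on these events.

### Concentration Tools

We use two forms of Bernstein's inequality.

- If $Z_k$ are independent centered symmetric $n\times n$ matrices with $\|Z_k\|_{\rm op}\le b$ and $\|\sum\mathbb EZ_k^2\|_{\rm op}\le v$, then $\Pr(\|\sum Z_k\|_{\rm op}\ge s)\le2n\exp(-s^2/(2v+2bs/3))$ (Tropp 2012, Theorem 1.4).
- Consider $n$ independent variables, each a product of two possibly correlated centered Gaussians of variance at most $v$. Their sum deviates from its mean by $s$ or more with probability at most $2\exp(-c\min\{s^2/(nv^2),s/v\})$, for an absolute $c>0$ (Vershynin 2018, Lemma 2.7.7 and Theorem 2.8.1).

## Observation

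Define
$$\kappa=\frac{r}{(1-r)\eta},\qquad\mu=\frac{2\gamma_0\kappa}{(1+\kappa)^2},\qquad\lambda=1+\mu,$$
$$t_g=\frac{\log(p/\rho)}{4\log\lambda},\qquad\Delta=\frac{\log\log p}{\log\lambda}.$$

**Theorem 1.** *There is an absolute constant $A_0$ with the following property. Let $A\ge A_0$, let $\log^2p/\sqrt p\le\rho\le0.99$, and let $t_w\ge0$. Use any $T<d$ for no perturbation or Gaussian noise, and $T=\lceil2t_g\rceil$ for swapping or weight decay. In each case, with high probability:*

*(a) **Memorization.** Training accuracy is 100% at every epoch, and the training loss tends to zero as $t\to\infty$.*

*(b) **Arrest.** With no perturbation or with Gaussian noise, test accuracy is $o(1)$ uniformly over all epochs.*

*(c) **Plateau.** With swapping or weight decay, test accuracy is $o(1)$ uniformly over $t\le t_g-\Delta$.*

*(d) **Generalization.** With swapping or weight decay, test accuracy is 100% at every $t\ge t_g+\Delta$. On every test cell, each wrong logit is $o(1)$ times the correct logit, which is positive.*

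Both $t_g$ and $J$ are $\Theta(\log p)$, so generalization occurs $O(\log^2p)$ gradient steps after swapping starts. We first analyze the arrested state, then the swap, and then the resulting transition.

### Parameter Mobility and Kinetic Arrest

Once the readout interpolates, almost no residual remains to move the embeddings.

**Lemma 2.** *Suppose an epoch starts with $\|C\|\le\frac14$, $\|W\|\le3p$, and $W$ within $d^{-5}$ of a matrix of the form $\Phi^\top\alpha$. Suppose that from then on there is no swapping or decay, and at most $d$ epochs use Gaussian noise. Then every recorded state from that epoch on is within $O^*(d^{-5})$ of $(E,F,\Phi^\top\Gamma^{-1}Y)$, evaluated at the starting embeddings. The residual tends to zero, and the gradient steps on $w$ have total length $O^*(1)$.*

*Proof.* While $\|C\|\le\frac12$, the spectrum of $\Phi Q\Phi^\top$ lies in $[\frac12,2]$. By (2), one readout step and its kick give
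$$\|R'\|\le(1-\eta/2)\|R\|+2\|\zeta\|,$$
and $(1-\eta/2)^J\le d^{-7}$. The first readout phase thus ends with $R=O^*(d^{-6})$. Summing (2) and using (3) shows that it ends with $W=\Phi^\top\alpha'+O^*(d^{-5})$ for some $\alpha'$. The residual bound forces $\alpha'=\Gamma^{-1}Y+O^*(d^{-5})$.

Let $\epsilon_t$ be the recorded residual norm. Let $\sigma_t=d^{-6}$ if epoch $t$ is noisy and $\sigma_t=0$ otherwise. Suppose $\|C\|\le\frac13$ and $\|W\|\le3p$ at epoch $t$. By (4) and (5), the embedding step moves the tables by $O^*(\epsilon_t)$ and leaves a residual $O^*(\epsilon_t)$. The next readout phase moves $W$ by $O^*(\epsilon_t+\sigma_{t+1})$, and its gradient steps on $w$ obey the same bound. It ends with
$$\epsilon_{t+1}\le d^{-7}O^*(\epsilon_t)+O(\sigma_{t+1})\le\tfrac12\epsilon_t+O(\sigma_{t+1}).$$
Since $\sum\sigma_t\le d^{-5}$, both $\sum\epsilon_t$ and the total movement of $(E,F,W)$ after the first phase are $O^*(d^{-5})$. This preserves the assumed bounds on $C$ and $W$, closing the induction. The gradient steps of the first phase have total length $O^*(1)$. ∎

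The lemma applies at initialization, where $W=0$. Whatever the waiting time, epoch $0$ therefore starts with $\|W\|\le3p$, $w=O^*(1)$, and an overlap $C_0$ satisfying (6).

### Monte Carlo Parameter Swapping as Effective Decay

A swap preserves the multiset of weights and hence their norm. It nevertheless shrinks the function they compute, because relocated weights contribute incoherently. The effect resembles shrink-and-perturb (Ash and Adams 2020). The proof is a standard moment calculation for permutation statistics.

**Lemma 3.** *Assume (3) and $\|w\|\le d$. With probability $1-O(d^{-2})$ over one swap,*
$$\|H^\top P(w)-(1-r)H^\top w\|\le d^{-6}.$$

*Proof.* Flatten $w$ to a vector with $n=mp$ entries and mean $\bar w$. Each entry of $H^\top w$ has the form $\langle c,w\rangle$, where $\|c\|=1$, $\|c\|_\infty=m^{-1/2}$, and $\sum_ic_i$ is an entry of $H^\top\mathbf 1$. Exchanging positions $i$ and $j$ subtracts $S_{ij}=(c_i-c_j)(w_i-w_j)$. For a uniform pair,
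$$\mathbb ES_{ij}=\frac2{n-1}\Big(\langle c,w\rangle-\bar w\sum_ic_i\Big),\qquad\mathbb ES_{ij}^2\le\frac{16\|w\|^2}{mn}.$$
With $k=\lfloor rn/2\rfloor$ pairs and $r'=2k/(n-1)=r+O(1/n)$, we obtain
$$\mathbb E\langle c,P(w)\rangle=(1-r')\langle c,w\rangle+r'\bar w\sum_ic_i .$$

Each pair intersects $2n-3$ pairs, counting itself, and is disjoint from $\binom{n-2}2$ pairs. The centered values of $S$ sum to zero. The sum of their products over disjoint pairs is therefore minus the sum over intersecting pairs. By Cauchy–Schwarz, the covariance for two random disjoint pairs has absolute value at most
$$\frac{2n-3}{\binom{n-2}2}\operatorname{Var}S\le\frac8n\operatorname{Var}S .$$
Thus $\operatorname{Var}\langle c,P(w)\rangle\le k(1+8k/n)\operatorname{Var}S\le40\|w\|^2/m$.

Sum the variances and squared biases over the $pd^2$ entries, using $\bar w^2\le\|w\|^2/n$ and (3). The mean squared error is $O(d^4\|w\|^2/m)=O(d^{-14})$. Markov's inequality completes the proof. ∎

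We next find how the embeddings respond. Say that the entry $C(x,y)$ belongs to *class* $\delta=\varphi(x)-y$, and collect each class into a vector $C^\delta(x)=C(x,\varphi(x)-\delta)$. Define symmetric nonnegative $p\times p$ matrices
$$B_\delta(x,x')=\frac{\xi(x,\varphi(x')-\delta)\,\xi(x',\varphi(x)-\delta)}{\rho^2p},\qquad L_\delta=I+\mu B_\delta .$$
The two cells in the numerator have the same label. Let $L$ be the linear map on overlaps that acts on class $\delta$ by $L_\delta$.

**Lemma 4.** *Suppose an epoch with swapping or decay starts with $\|C\|\le d^{-2/5}$, $\|W\|\le3p$, and $\|w\|\le d/2$. With probability $1-O(Jd^{-2})$, the norm of $w$ grows by at most $O(Jp)$, and the recorded readout satisfies*
$$\|W-W^\star\|\le d^{-5},\qquad W^\star=\Phi^\top\alpha,\quad\alpha=(\Gamma+\kappa I)^{-1}Y.\tag{7}$$
*The following embedding step, if taken, gives $C'=LC+O^*(d^{-4/5})$.*

*Proof.* The map $W\mapsto(1-r)(W+\eta\Phi^\top(Y-\Phi W))$ is a contraction with factor $1-r$. Substitution shows that its fixed point is $W^\star$, with residual $\kappa\alpha$.

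Initially $\|W-W^\star\|\le5p$. While this holds, $\|R\|\le7p$, so each gradient step on $w$ has length $O(p)$. Neither perturbation increases $\|w\|$, so Lemma 3 applies to each swap. Together with (2) and (3), it gives
$$\|W'-W^\star\|\le(1-r)\|W-W^\star\|+2d^{-6}.$$
This maintains the bound $5p$ and proves (7) after $J$ steps.

Replacing $W$ by $W^\star$ changes the embedding gradients by $O^*(d^{-5})$. At $W^\star$,
$$\frac{W_z+W_z^\top}{\sqrt2}=\sum_{(x',y')\in\Omega}\alpha_{(x',y'),z}\big(E_{x'}F_{y'}^\top+F_{y'}E_{x'}^\top\big).$$
Put $M=\kappa\alpha\alpha^\top$, extended by zero outside $\Omega\times\Omega$, and define
$$N(x,y')=\sum_{x',y}M_{(x,y),(x',y')}\,C(x',y).$$
Equation (4) and the symmetry of $M$ give
$$U_E=ES_E+FN^\top,\qquad U_F=FS_F+EN,$$
where $S_E(x',x)=\sum_yM_{(x,y),(x',y)}$ and $S_F(y',y)=\sum_xM_{(x,y),(x,y')}$. Both are symmetric, so the tangent projection removes them:
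$$V_E=FN^\top-E\operatorname{sym}(CN^\top),\qquad V_F=EN-F\operatorname{sym}(C^\top N).$$
Since $N=O^*(\|C\|)$, equation (5) yields $C'=C+2\gamma N+O^*(d^{-4/5})$.

Finally, $M=\kappa(1+\kappa)^{-2}YY^\top+O^*(\|C\|^2)$. The matrix $YY^\top$ selects pairs of training cells with $\varphi(x)+y=\varphi(x')+y'$. If $(x,y')$ is in class $\delta$, this condition says $y=\varphi(x')-\delta$. Hence $2\gamma N^\delta=\mu B_\delta C^\delta+O^*(\|C\|^3)$. ∎

### Dynamical Transition in Embedding Geometry

Each $B_\delta$ is the normalized adjacency matrix of a random graph of average degree about $\rho^2p$. We show that $L_\delta$ amplifies one nearly constant vector and barely changes the others. The growing part of $C(x,y)$ is therefore approximately a function of $\varphi(x)-y$.

Throughout the analysis of $L$, take $T=\lceil2t_g\rceil$. Let $\theta=c_0\sqrt{\log p/(\rho^2p)}$ for a large absolute constant $c_0$. Our assumption on $\rho$ gives $\theta\log p=o(1)$.

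**Lemma 5.** *With high probability over $\Omega$, every label has $\rho p/2\le|\Omega_z|\le2\rho p$, and there are unit vectors $\psi_\delta$ with all entries $(1+o(1))/\sqrt p$ such that, uniformly in $\delta,x,x'$ and $0\le s\le2T$:*

*(i) $\|L_\delta^s\|_{\rm op}\le2\lambda^s$ and $L_\delta^s(x,x)\le2+2\lambda^s/p$;*

*(ii) $L_\delta^{s+1}-L_\delta^s=O(\lambda^s)\,\psi_\delta\psi_\delta^\top+D_{\delta,s}$, with $D_{\delta,s}$ symmetric and $\|D_{\delta,s}\|_{\rm op}=O(\theta)$;*

*(iii) if $s\ge t_g$, then $L_\delta^s(x,x')\ge(1-o(1))\lambda^s/p$.*

*Proof.* Each $|\Omega_z|$ is $\mathrm{Bin}(p,\rho)$, so the first claim follows from Bernstein's inequality.

Fix $\delta$ and split $\rho^2pB_\delta$ into blocks according to the fibers of $\varphi$. A variable $\xi(x,y)$ occurs only in the blocks indexed by the unordered pair $\{\varphi(x),y+\delta\}$. Different unordered pairs of fibers therefore give independent blocks.

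The diagonal blocks together have operator norm at most 2. An off-diagonal block has at most four entries, each of mean $\rho^2$. After centering, its norm is at most 2 and its expected squared norm is at most $4\rho^2$. Each index lies in at most $p$ pairs of fibers. Matrix Bernstein thus applies with $b=2$ and $v=4\rho^2p$, and its scalar case applies to each row sum. A union bound gives, for all $\delta$ and $x$,
$$\|B_\delta-\mathbf 1\mathbf 1^\top/p\|_{\rm op}\le\theta,\qquad|(B_\delta\mathbf 1)(x)-1|\le\theta .$$

Drop the subscript $\delta$. By Weyl's inequality, the top eigenvalue $\beta$ of $B$ is within $\theta$ of 1, and the others lie in $[-\theta,\theta]$. Let $\psi$ be the top unit eigenvector, with $\langle\psi,\mathbf 1\rangle\ge0$. For $k=\lceil\log p\rceil$, nonnegativity and the row sums give $(B^k\mathbf 1)(x)=1+o(1)$. The spectral decomposition gives
$$(B^k\mathbf 1)(x)=\beta^k\langle\psi,\mathbf 1\rangle\psi(x)+O(\theta^k\sqrt p).$$
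All entries of $\psi$ thus agree up to a factor $1+o(1)$, as claimed.

For $s\le2T=O(\log p)$, the top eigenvalue of $L_\delta^s$ is $(1+o(1))\lambda^s$ and the others are $1+o(1)$. This proves (i). It also proves (ii), because $L_\delta^{s+1}-L_\delta^s=\mu BL_\delta^s$.

For (iii), let $k_0=\lceil2\log p/\log(1/\theta)\rceil=o(\log p)$. For $k_0\le k\le2T$,
$$B^k(x,x')\ge\beta^k\psi(x)\psi(x')-\theta^k\ge(1-o(1))/p .$$
Expand $(I+\mu B)^s$ and discard the nonnegative terms with $k<k_0$. This gives
$$L_\delta^s(x,x')\ge(1-o(1))\frac{\lambda^s}p\Pr\big(\mathrm{Bin}(s,\mu/\lambda)\ge k_0\big).$$
The binomial mean is of order $\log p$, so the probability is $1-o(1)$. ∎

We can now describe all the logits. Put $u_t=L^tg$ and, for any cell, define
$$q_z^t(x,y)=\sum_{(x',y')\in\Omega_z}u_t(x,y')\,u_t(x',y).\tag{8}$$
Let $\kappa_t=\kappa$ at epochs with swapping or decay, and $\kappa_t=0$ otherwise. Let $\bar t=\min(\max(t,0),T)$ in runs with swapping or decay, and $\bar t=0$ in the other runs.

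**Lemma 6.** *With high probability, uniformly over all epochs, the training logits are $Y/(1+\kappa_t)+o(1)$, and on every test cell*
$$(1+\kappa_t)\,d\,f_z(x,y)=q_z^{\bar t}(x,y)+o(1).$$

*Proof.* Consider a run with swapping or decay. Suppose the hypotheses of Lemma 4 hold in epochs $0,\dots,t-1$, where $t\le T$. Lemma 5(i) gives $\|L^s\|_{\rm op}\le2\lambda^T=O(p)$ for $s\le T$. Summing the propagated errors and using (6),
$$C_t=d^{-1/2}u_t+O^*(d^{-4/5}),\qquad u_t=O^*(1).\tag{9}$$
The exponent hidden here does not depend on $t$. For large $A$, (9) implies $\|C_t\|\le d^{-2/5}$. The other two hypotheses follow from (7) and the bound on the growth of $\|w\|$. By induction, (7) and (9) hold for $0\le t\le T$, with total failure probability $O(TJd^{-2})$.

Lemma 2 covers the epochs before $0$, and all epochs of the other two runs. It also covers the epochs after $T$, because epoch $T$ ends in the state (7) without an embedding step.

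Every recorded state is therefore within $O^*(d^{-5})$ of one whose overlap satisfies (9) at time $\bar t$ and whose readout is $\Phi^\top\alpha$, with
$$\alpha=(\Gamma+\kappa_tI)^{-1}Y=Y/(1+\kappa_t)+O^*(d^{-1}).$$
The training logits of this state are $\Gamma\alpha$. On a test cell the indicator in (1) vanishes, and substituting (9) gives the claim with error $O^*(d^{-3/10})$. ∎

### Onset of Generalization

Condition on a training set satisfying Lemma 5. The class vectors $u_t^\delta=L_\delta^tg^\delta$ are then independent centered Gaussians with covariances $L_\delta^{2t}$.

Write $z=\ell(x,y)+k$. The summand of (8) indexed by $x'$ uses the classes $\varphi(x')-y$ and $\varphi(x')-y-k$. This has two consequences.

First, only the correct label has a nonzero mean:
$$\mathbb Eq_z^t(x,y)=\mathbf 1[k=0]\sum_{(x',y')\in\Omega_z}L^{2t}_{\varphi(x')-y}(x,x').\tag{10}$$

Second, each class appears in at most four summands, so each summand shares a class with at most six others. Greedy coloring splits the summands into seven families, each consisting of independent variables.

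**Proposition 7.** *With high probability, for all cells and all $t_g+\Delta\le t\le T$, the correct label has $q_z^t\ge\rho\lambda^{2t}/4$, and every wrong label has $q_z^t=o(\rho\lambda^{2t})$.*

*Proof.* By (10) and Lemma 5(iii), the correct label has mean at least $\rho\lambda^{2t}/3$. By Lemma 5(i), the entries of $u_t$ have variance at most $2+2\lambda^{2t}/p$. Apply Bernstein's inequality to each of the seven families, with a union bound over cells, labels, and epochs. With high probability, all deviations from the means are
$$O\big((1+\lambda^{2t}/p)\sqrt{\rho p\log p}\big).$$
For $t\ge t_g+\Delta$ we have $\lambda^{2t}\ge\sqrt{p/\rho}\,\log^2p$. The ratio of this deviation to $\rho\lambda^{2t}$ is therefore
$$O\Big(\log^{-3/2}p+\sqrt{\log p/(\rho p)}\Big)=o(1).\qquad∎$$

Before the transition, the logits are still dominated by the random initialization.

**Proposition 8.** *Let $t_-=\lfloor t_g-\Delta\rfloor$. With high probability, only $o(p^2)$ cells satisfy $q^t_{\ell(x,y)}\ge\max_zq_z^t-1$ for some $0\le t\le t_-$.*

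*Proof.* **The logits barely change.** Condition on $\Omega$ as above, and fix an offset $k$. For $t\le t_-$,
$$\lambda^{2t}\le\sqrt{p/\rho}\,/\log^2p\le p^{3/4},$$
so the entries of $u_t$ have variance $O(1)$. By Lemma 5(ii), the entries of $u_{t+1}-u_t$ have standard deviation $O(\lambda^t/\sqrt p+\theta)$. For $t<t_-$, Cauchy–Schwarz and Gaussian fourth moments give the same bound on the $L^2$ norm of each summand of $q_z^{t+1}-q_z^t$. Using the seven families,
$$\operatorname{sd}(q_z^{t+1}-q_z^t)=O\big(\sqrt{\rho p}\,(\lambda^t/\sqrt p+\theta)\big).$$

The mean of this increment is zero unless $k=0$. For $k=0$, put $D_\delta=D_{\delta,2t}+D_{\delta,2t+1}$. By (10), Lemma 5(ii), and Cauchy–Schwarz, the mean has absolute value at most
$$O(\rho\lambda^{2t})+\sqrt{2\rho p}\,\Big(\sum_{x'}D_{\varphi(x')-y}(x,x')^2\Big)^{1/2}.$$
The average of the inner sum over $y$ is $p^{-1}\sum_\delta\|D_\delta e_x\|^2=O(\theta^2)$.

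Now sum the absolute increments over $t<t_-$. For a uniformly random cell,
$$\frac{\mathbb E\max_{t\le t_-}|q_z^t-q_z^0|}{\sqrt{\rho p}}=O\Big(\frac{\lambda^{t_-}}{\sqrt p}+\theta\log p+\lambda^{2t_-}\sqrt{\rho/p}\Big)=o(1).\tag{11}$$

**The initial logits favor no label.** Remove the conditioning on $\Omega$. Fix a cell and a constant number $K$ of distinct offsets, one of them zero. Discard the summand $x'=x$ in $q_z^0$, which is $O(1)$ in probability. What remains is
$$\sum_{y'}c_z(y')\,g(x,y'),\qquad c_z(y')=\sum_{x'\ne x:\ \varphi(x')=z-y'}\xi(x',y')\,g(x',y).$$
The row $g(x,\cdot)$ is independent of the vectors $c_z$. Given these vectors, the $K$ sums are centered and jointly Gaussian, with covariances $\langle c_z,c_{z'}\rangle$.

Each such inner product has mean $\rho(p-1)\mathbf 1[z=z']$. Its $p$ summands have second moment $O(\rho)$, and each is independent of all but at most two others. Its variance is thus $O(\rho p)$. It follows that the $K$ variables $q_z^0/\sqrt{\rho p}$ converge jointly to independent standard Gaussians, uniformly in the cell and the offsets.

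Combining this with (11), a uniformly random cell has the stated property with probability at most $1/K+o(1)$. Since $K$ is arbitrary, this probability is $o(1)$. Markov's inequality completes the proof. ∎

*Proof of Theorem 1.* Part (a) follows from Lemmas 6 and 2. With high probability there are at least $p^2/200$ test cells. By Lemma 6, any test cell classified correctly at an epoch covered by (b) or (c) is among the cells counted in Proposition 8. This proves (b) and (c). Part (d) follows from Lemma 6 and Proposition 7, since $\rho\lambda^{2\bar t}\to\infty$ in that range. ∎

### Comparing Perturbation Methods

Swapping turns an infinite delay into a logarithmic one, however long the network has already been arrested. The first epoch with 99% test accuracy, which is the criterion of Chan et al., is
$$\frac{\log(p/\rho)}{4\log\big(1+2\gamma_0\kappa/(1+\kappa)^2\big)}+O(\log\log p).$$
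At fixed learning rates, the leading term is smallest at $\kappa=1$, that is, at
$$r^\star=\frac{\eta}{1+\eta}.$$
The optimum reflects a trade-off. The force on the embeddings is proportional to the product of the residual, of size $\kappa/(1+\kappa)$, and the surviving readout, of size $1/(1+\kappa)$. As $r\to0$, the leading term grows like $\eta\log(p/\rho)/(8\gamma_0r)$.

Weight decay at the same rate $r$ has the same onset law. Theorem 1 is thus also an end-to-end result for ordinary weight decay on the readout. It does not explain the further advantage over tuned AdamW that Chan et al. measured in a transformer.

### The Three-Component Framework

Chan et al. identify diffusion by high PM, decaying RC, and high FD. Here PM is the displacement over a window of steps, and RC is the Pearson correlation between independently perturbed copies of a layer. FD is $2/\chi$ when squared displacement scales as the power $\chi$ of path length. We can evaluate these quantities for the perturbed layer.

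Take Gaussian noise with $\nu^2mp=d^2$. By Lemma 2, the readout equals the sum of its kicks plus a term of norm $O^*(1)=o(d)$. With high probability, any fixed number of independent kicks have norms $(1+o(1))d$, pairwise inner products $o(d^2)$, and components $o(d)$ along the constant direction.

Over a fixed number $\tau$ of noisy steps, the displacement is therefore $(1+o(1))d\sqrt\tau$ and the path length is $(1+o(1))d\tau$. Hence FD tends to 2. Two replicas branched at the start of the noise have RC $=o(1)$ after these steps. PM exceeds its value under swapping, where the whole readout has norm $O^*(1)$. All three signatures of diffusion are present, yet the network never generalizes.

Conversely, weight decay is deterministic, so its replicas coincide and RC equals 1. It generalizes in the same window as swapping. The successful perturbations share a mean drift, which maintains a residual and drives the growth of the overlap.

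## Conclusion and Future Directions

We proved that parameter swapping takes a network from memorization to perfect test accuracy on modular arithmetic, using about $p^{3/2}\log^2p$ random examples. The swaps keep the readout from interpolating. The remaining residual amplifies the part of the embedding overlap that depends only on $\varphi(x)-y$. Test accuracy jumps when the resulting signal, $\rho\lambda^{2t}$, passes the initialization noise, $\sqrt{\rho p}$.

Natural next steps are to remove the orthonormality constraint, to train all layers on one timescale, and to treat non-abelian groups. The analysis also suggests a test for transformers: apply the mean shrinkage of a swap and its centered fluctuation as separate interventions, and compare their effects on the delay.

## Limitation

The theorem concerns the network and optimizer defined above. It does not cover transformers, Adam, cross-entropy loss, or the FD trigger. Orthonormality is essential to the proof, because it removes first-order terms from (1). The earlier sample bounds cited in the Introduction concern other architectures, and our result does not settle the question of Gu et al. for theirs.

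The required dimensions are polynomial in $p$ but very large. The theorem makes no numerical prediction at $p=67$, and we report no experiments. It guarantees test accuracy and relative margins. The test logits themselves are small, so the squared test loss does not become small.

The negative result for Gaussian noise applies only to the readout, with the stated amplitude and duration. Stronger noise, or noise in other layers, may act differently. Finally, our graphs have average degree below one when $\rho\ll p^{-1/2}$, so this argument cannot improve the exponent $3/2$. We do not claim that exponent as a lower bound for other methods.

## Ethics Statement

This theoretical study uses only synthetic tasks. Its guarantees should not be read as evidence that swapping is safe or beneficial in deployed models.
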